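# Operator Gamma functions, factorization of the R-matrix and Baxter Q-operators for generic $U_q(gl(N_0|N_1))$ spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derkachov and Manashov factorized the rational $sl(N)$ R-operator on a product of Verma modules into $N$ explicit operators. We obtain such a factorization for the trigonometric R-operator of $U_q(gl(N_0|N_1))$, for every rank and every ordering of the parities. Each factor has the form $G(x)G(y)^{-1}$, where $x,y$ are the two parameters it exchanges and $G$ is the $q$-Gamma function of an explicit commuting family of operators. The rational limit covers all $gl(N_0|N_1)$ chains and gives a new formula for $sl(N)$. The generic transfer matrix is a product of $N=N_0+N_1$ Baxter operators. We prove that their matrix elements converge for small twist and continue meromorphically to all values of the twist.

## 1. Introduction

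The Lax operator of a Verma module of $sl(N)$ depends on $N$ parameters, and the R-operator interchanges two such sets. Derkachov [2] proposed to interchange them one pair at a time, and did so for $sl(2)$, $sl(3)$ and $sl(2|1)$. Derkachov and Manashov [1] found the factorizing operators for all $sl(N)$. They deduced that the generic transfer matrix is a product of $N$ Baxter operators, and later derived the determinant formulae [3]. The $sl(2|1)$ chain was treated in [4].

The formula in [1] is extracted from integral operators for the principal series of $SL(N,\mathbb C)$, which ties it to the rational, ungraded case. Trigonometric factorizations are known for $U_q(sl_2)$ [5] and $U_q(sl_3)$ [6]. For arbitrary rank the Lax matrix was factorized in [7], as a step towards the same problem. Factorized R-matrices are also known for symmetric tensor representations [8,9]. We know of no formula for the factorizing operators on generic Verma modules of arbitrary rank in either the $q$-deformed or the graded case. This paper gives one formula for both.

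The $sl(2)$ case shows what to look for. On polynomials in $z,w$, the operator of [2] that exchanges $u_2$ and $v_2$ is proportional to
$$
\frac{\Gamma\big((z-w)\partial_z+u_1-v_2+1\big)}{\Gamma\big((z-w)\partial_z+u_1-u_2+1\big)} .
$$
It is a ratio of two values of one function, and that function solves a first-order difference equation. We show that this remains true in general. The operator exchanging the $m$-th parameters $a_m,b_m$ is
$$
\mathbb R^{(m)}=G_m(a_m)\,G_m(b_m)^{-1},\qquad G_m(x)=B_m(x)\,G_m(q^{\mp2}x). \tag{1.1}
$$
Here $B_m(x)$ moves one copy of the vector representation from the second module to the first, and the operators $B_m(x)$ commute for different $x$.

Baxter operators of arbitrary rank have also been built from oscillator and asymptotic modules [10–13]. For rational noncompact chains with oscillator representations at the sites, they were evaluated in [14]. Here every site carries a generic Verma module. Once the factorizing operators are available, the factorization of the transfer matrix as a formal series follows by exchanging highest weights, an argument in the spirit of [12]. The new part is its convergence and meromorphic continuation.

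Section 2 constructs the vertex operators from which $B_m$ is made. Section 3 proves (1.1) and takes the rational limit. Section 4 treats transfer matrices, and Section 5 is a summary. The two Appendices evaluate the traces.

## 2. Verma modules and vertex operators

### 2.1 Lax operators

Fix $0<|q|<1$ and signs $s_1,\dots,s_N$ in any order, $N_0$ of them positive and $N_1$ negative. Put
$$
\omega_i=s_iq^{s_i},\qquad t_i=\omega_i^2,\qquad c_i=\prod_{j<i}t_j^{-1},\qquad \kappa=q-q^{-1}=\omega_i-\omega_i^{-1}.
$$
Let $V=\mathbb C^N$ have basis vectors $e_i$ of weights $\varepsilon_i$, and define
$$
\sigma(e_i\otimes e_j)=\omega_i^{\delta_{ij}}\,e_j\otimes e_i+\kappa\,\mathbf 1_{i>j}\;e_i\otimes e_j . \tag{2.1}
$$
This matrix is symmetric, satisfies the braid relation, and obeys $\sigma-\sigma^{-1}=\kappa$.

All tensor products below are ordinary ones. To pass to the graded convention, conjugate by $f\otimes g\mapsto\chi(\mathrm{wt}f,\mathrm{wt}\,g)f\otimes g$, where the bicharacter $\chi(\varepsilon_i,\varepsilon_j)$ is $-1$ if $i<j$ and $s_i=s_j=-1$, and is $1$ otherwise.

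We use the RLL presentation of $U_q(gl(N_0|N_1))$, without requiring $L^+_{ii}L^-_{ii}=1$. A *module* is a space $X$ with invertible maps $L^\pm:V\otimes X\to X\otimes V$,
$$
L^\pm(e_i\otimes f)=\sum_jL^\pm_{ji}f\otimes e_j,\qquad L^+_{ji}=L^-_{ij}=0\quad(j>i),
$$
such that
$$
\sigma_2L_1^\pm L_2^\pm=L_1^\pm L_2^\pm\sigma_1,\qquad \sigma_2L_1^+L_2^-=L_1^-L_2^+\sigma_1 . \tag{2.2}
$$
A single subscript $k$ on $\sigma$ or $L^\pm$ means that the map acts in tensor positions $k,k+1$.

The space $V$ is a module with $L^\pm=\sigma^{\pm1}$. An invertible diagonal matrix $D$ defines a one-dimensional module $\mathbb C_D$ with $L^\pm=D$. The product $X\otimes Y$ carries the maps $L_2^\pm L_1^\pm$. A *module map* commutes with $L^+$ and $L^-$, and an *$L^+$-map* is only required to commute with $L^+$.

Relations (2.2) say that $L^\pm:V\otimes X\to X\otimes V$ are module maps. They imply that $L(x)=L^--xL^+$ satisfies
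$$
\sigma_2(x,y)L_1(x)L_2(y)=L_1(y)L_2(x)\sigma_1(x,y),\qquad \sigma(x,y)=x\sigma-y\sigma^{-1}. \tag{2.3}
$$

### 2.2 Verma modules

For $a=(a_1,\dots,a_N)$ let $M(a)$ be the Verma module generated by a vector $v$ with
$$
L^+_{ii}v=v,\qquad L^-(e_i\otimes v)=c_ia_i\,v\otimes e_i .
$$
The common scale of the $a_i$ is the spectral parameter. "Generic" will mean outside a countable union of proper algebraic subsets. We use the following standard facts [15].

* All $M(a)$ can be identified with one space $M$ on which $L^+$ does not depend on $a$. The operators $F_p=L^+_{p,p+1}$ generate $M$ from $v$.
* $M$ has finite-dimensional weight spaces, with weights $\beta=-\sum_pH_p(\varepsilon_p-\varepsilon_{p+1})$, $H_p\in\mathbb Z_{\ge0}$. The operator $L^\pm_{ji}$ has weight $\varepsilon_i-\varepsilon_j$, and $L^+_{ii}=\omega_i^{\beta_i}$, $L^-_{ii}=c_ia_i\omega_i^{-\beta_i}$.
* For generic $a$ the module is irreducible. Its graded dual is then generated by the $E_p=L^-_{p+1,p}$ from the functional $v^*$ dual to $v$.

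We note two consequences. First, the relation $L_1^-L_2^+=\sigma_2L_1^+L_2^-\sigma_1^{-1}$ moves $L^-_{ji}$ to the right and produces only $L^-_{j'i'}$ with $i\le i'\le j'\le j$. Hence $L^-_{ji}$ is linear in $a_i,\dots,a_j$ and independent of the other parameters.

Second, $F_p$ acts on a tensor product as $F_p\otimes L^+_{pp}+L^+_{p+1,p+1}\otimes F_p$. By induction on the weight, the $F_p$ generate $M\otimes X$ from $v\otimes X$, and $X\otimes M$ from $X\otimes v$.

### 2.3 Vertex operators

Fix $m$ and write
$$
\omega=\omega_m,\qquad t=t_m,\qquad d_i=\omega^{\delta_{im}},\qquad D=\mathrm{diag}(d_i).
$$
Let $K$ act on vectors of weight $\beta$ by $\omega^{\beta_m}$. Conservation of weight gives
$$
L^\pm(D\otimes K)=(K\otimes D)L^\pm . \tag{2.4}
$$
Let $M[x]$ denote $M(a)$ with $a_m$ replaced by $x$.

For generic $a$, the module $M(a)\otimes V\cong V\otimes M(a)$ is a direct sum of $N$ non-isomorphic irreducible Verma modules, each tensored with a one-dimensional module. Indeed, the submodules generated by $v\otimes e_1,\dots,v\otimes e_i$ form a Verma filtration. It is split by the endomorphism $L^-(L^+)^{-1}$, whose eigenvalue on the $i$-th quotient is a nonzero constant times $a_i$.

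The $m$-th summand gives the usual vertex operators (see [16]). These are module maps
$$
\Phi(x):M[x]\otimes V\to\mathbb C_D\otimes M[x/t],\qquad \Psi(x):M[x/t]\otimes\mathbb C_D\to V\otimes M[x],
$$
unique up to a factor. Thus
$$
(\Phi\otimes1)\,\sigma_2^{\pm1}L_1^\pm=L^\pm(D\otimes\Phi),\qquad L_2^\pm\sigma_1^{\pm1}(1\otimes\Psi)=(\Psi\otimes D)L^\pm . \tag{2.5}
$$
Write $\Phi(f\otimes e_i)=\Phi_if$ and $\Psi f=\sum_ie_i\otimes\Psi_if$. Then (2.5) contains the rules
$$
\begin{aligned}
d_{p+1}F_p\Phi_i&=\omega_p^{\delta_{ip}}\Phi_iF_p+\kappa\delta_{ip}\Phi_{p+1}L^+_{p+1,p+1},\\
d_p\Psi_iF_p&=\omega_{p+1}^{\delta_{i,p+1}}F_p\Psi_i+\kappa\delta_{i,p+1}L^+_{pp}\Psi_p .
\end{aligned}\tag{2.6}
$$
They determine $\Phi$ and $\Psi$ from the vectors $\varphi_i=\Phi_iv$ and $\psi_i=\Psi_iv$.

By weight, $\varphi_i=0$ for $i<m$ and $\psi_i=0$ for $i>m$. We normalize by $\varphi_m=\psi_m=v$. This is possible because $v\otimes e_m$ generates the $m$-th quotient, and because the last nonzero $\psi_i$ is a singular vector of an irreducible module.

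**Lemma 1.** *Let $L(x)$ be the Lax operator of $M[x]$. Then*
$$
\Phi(x)L(x)=0,\qquad L(x)\Psi(x)=0, \tag{2.7}
$$
*and for $i>m>j$*
$$
\varphi_i=\frac{x}{c_i(a_i-x)}\sum_{l=m}^{i-1}\frac{c_l}{\omega_l}L^+_{li}\varphi_l,\qquad
\psi_j=\frac{x\,\omega_j}{t_ja_j-x}\sum_{l=j+1}^{m}L^+_{jl}\psi_l . \tag{2.8}
$$

These recursions are of the type introduced in [17].

*Proof.* By uniqueness, $\Phi L^-$ is a multiple of $\Phi L^+$, and $L^-\Psi$ is a multiple of $L^+\Psi$.

Apply the first equation (2.5), with the upper sign, to $e_i\otimes v\otimes e_j$ and take the $e_j$-component. With $S_j=\sum_{l\ge j}\Phi_lL^+_{li}v$ this gives
$$
\omega_jS_j-\omega_j^{-1}S_{j+1}=d_iL^+_{ji}\varphi_j .
$$
Multiply by $c_j/\omega_j$ and sum over $j$. The sum telescopes:
$$
\Phi L^+(e_i\otimes v)=S_1=c_i\varphi_i+d_i\sum_{j<i}\frac{c_j}{\omega_j}L^+_{ji}\varphi_j .
$$
On the other hand, $\Phi L^-(e_i\otimes v)=c_ia_i\varphi_i$. The case $i=m$ shows that the multiple is $x$, and the cases $i>m$ give the first recursion.

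Apply the second equation (2.5), with the lower sign, to $e_i\otimes v$ and take the component in $e_i\otimes M\otimes e_j$. Let $\bar a$ be the parameters of $M[x/t]$, and put $S'_i=\sum_{l\ge i}L^-_{jl}\psi_l$. Then
$$
\omega_i^{-1}S_i'-\omega_iS'_{i+1}=\delta_{ij}\,d_jc_j\bar a_j\psi_j .
$$
Multiplying by $\omega_i/c_i$ and summing over $i$ gives $\sum_lL^-_{jl}\psi_l=\omega_jd_j\bar a_j\psi_j$. For $j=m$ this shows that the multiple is again $x$. For $j<m$ it gives the second recursion, since $L^+_{jj}\psi_j=\omega_j^{-1}\psi_j$. ∎

Equations (2.6) and (2.8) define $\Phi(x)$ and $\Psi(x)$ explicitly on the fixed space $M$. Both are rational in $x$ and regular at $x=0$. Apart from $x$, the map $\Phi$ depends only on $a_{m+1},\dots,a_N$, and $\Psi$ only on $a_1,\dots,a_{m-1}$.

### 2.4 Exchange relations

We may now compose these maps at unrelated arguments. Put
$$
\Phi(x,y)=\Phi(y)(\Phi(x)\otimes1),\qquad\Psi(x,y)=(1\otimes\Psi(y))\Psi(x).
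$$
Longer products are written in the same way, with the arguments in the order in which they act. These products are $L^+$-maps, but in general not module maps.

**Lemma 2.**
$$
\Phi(y,x)\,\sigma(x,y)=(x\omega-y/\omega)\,\Phi(x,y),\qquad \sigma(x,y)\Psi(x,y)=(x\omega-y/\omega)\,\Psi(y,x). \tag{2.9}
$$

*Proof.* All four expressions are $L^+$-maps. It therefore suffices to check the first identity on the vectors $v\otimes e_i\otimes e_j$ and the second on $v$.

By weight, the first check is trivial unless $i,j\ge m$. It then takes place in the Verma module of the subalgebra generated by the $L^\pm_{kl}$ with $k,l\ge m$, and $\Phi$ restricts to the vertex operator of that subalgebra. Its parameters are rescaled by $c_m$, which does not affect the homogeneous identity (2.9). Likewise, the second check involves only the indices $1,\dots,m$. So we may assume $m=1$ for $\Phi$ and $m=N$ for $\Psi$.

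Let $L(x)$ now be the Lax operator of a *fixed* generic module $M(a)$, with $x$ unrelated to $a_m$.

For $m=1$, the map $e_1^*\otimes1:V\otimes M\to\mathbb C_D\otimes M$ is an $L^+$-map. Hence so is $\hat\Phi=(a_1-x)(e_1^*\otimes1)L(x)^{-1}$. It satisfies $\hat\Phi(v\otimes e_1)=v$ and $\hat\Phi L(x)(e_i\otimes v)=0$ for $i>1$. The derivation of the first recursion (2.8) used nothing else, so $\hat\Phi=\Phi(x)$.

For $m=N$, the map $f\mapsto f\otimes e_N$ is an $L^+$-map $M\otimes\mathbb C_D\to M\otimes V$. The entries $L_{ji}(x)$ with $j<N$ do not depend on $a_N$. By (2.7), $L(x)\Psi(x)v$ is therefore a multiple of $v\otimes e_N$. Thus $\Psi(x)f=\gamma(x)L(x)^{-1}(f\otimes e_N)$ with a scalar $\gamma(x)$.

Finally, (2.3) gives
$$
L_2(x)^{-1}L_1(y)^{-1}\sigma_2(x,y)=\sigma_1(x,y)L_2(y)^{-1}L_1(x)^{-1}.
$$
Applying $e_1^*\otimes e_1^*$ on the left gives the first identity. Applying both sides to $f\otimes e_N\otimes e_N$ gives the second. ∎

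At $y=tx$ the scalar in (2.9) vanishes. Since $\sigma-t\sigma^{-1}=\sigma^{-1}(\sigma+\omega)(\sigma-\omega)$ and $\sigma+\omega$ is invertible,
$$
\Phi(tx,x)\,\sigma=\omega\,\Phi(tx,x),\qquad\sigma\,\Psi(x,tx)=\omega\,\Psi(x,tx). \tag{2.10}
$$

## 3. The R-operator for generic highest weight representations

On a product of $r$ Verma modules put $\mathbb L(z)=L_r(z)\cdots L_1(z)$. An *intertwiner* between two such products is a map $R$ with
$$
(R\otimes1)\,\mathbb L(z)=\mathbb L'(z)\,(1\otimes R)\quad\text{for all }z. \tag{3.1}
$$
We look for an intertwiner $M(a)\otimes M(b)\to M(a')\otimes M(b')$, where $a',b'$ arise from $a,b$ by exchanging $a_m$ and $b_m$.

### 3.1 The commuting family

Take $\Phi$ with parameters $a_{m+1},\dots,a_N$ and $\Psi$ with parameters $b_1,\dots,b_{m-1}$. On $M\otimes M$ define
$$
\Theta(x)=\sum_{i=1}^N\Phi_i(x)\otimes\Psi_i(x),\qquad B_m(x)=K^{-1}\Theta(x). \tag{3.2}
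$$
These operators preserve the total weight and fix $v\otimes v$.

**Lemma 3.**

*(a) $[B_m(x),B_m(y)]=0$.*

*(b) If $a_m=x$ and $b_m=xt^{-n}$ with $n\ge1$, then $B_m(x)B_m(x/t)\cdots B_m(xt^{1-n})$ is an intertwiner exchanging $a_m$ and $b_m$.*

*(c) $B_m(0)=1$.*

*Proof.* (a) We have $\Theta(y)\Theta(x)=(\Phi(x,y)\otimes1)(1\otimes\Psi(x,y))$. The first identity (2.9), followed by the second, interchanges $x$ and $y$.

(b) Put $\Phi^{(n)}=\Phi(x,x/t,\dots,xt^{1-n})$ and $\Psi^{(n)}=\Psi(xt^{1-n},\dots,x/t,x)$. These are module maps. By (2.10), each absorbs every $\sigma_k$ on $V^{\otimes n}$ with the factor $\omega$. On the image of $\Psi^{(n)}$ the arguments of a product of $\Phi$'s can therefore be permuted, by (2.9). Hence
$$
\Theta_n:=\Theta(x)\cdots\Theta(xt^{1-n})=(\Phi^{(n)}\otimes1)(1\otimes\Psi^{(n)}). \tag{3.3}
$$
By (2.4), we must show that $(\Theta_n\otimes D^n)\mathbb L(z)=\mathbb L'(z)(D^n\otimes\Theta_n)$.

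Let $A^\pm$ and $C^\pm$ be the maps $L^\pm$ of $M(a)$ and $M(b')$ respectively. Both modules have $m$-th parameter $x$. Let $W^\pm=\sigma_n^{\pm1}\cdots\sigma_1^{\pm1}$ act on the $n+1$ copies of $V$ that lie between the two modules. For signs $\mu,\nu$, equation (2.5) gives
$$
\begin{aligned}
(\Theta_n\otimes D^n)L_2^\mu L_1^\nu&=\Phi^{(n)}C^\mu W^\mu A^\nu\Psi^{(n)},\\
L_2'^{\,\mu}L_1'^{\,\nu}(D^n\otimes\Theta_n)&=\Phi^{(n)}C^\mu W^\nu A^\nu\Psi^{(n)} .
\end{aligned}
$$
So the coefficients of $z^0$ and $z^2$ agree. The coefficients of $-z$ differ by
$$
\Phi^{(n)}\big[C^+(W^+-W^-)A^--C^-(W^+-W^-)A^+\big]\Psi^{(n)} . \tag{3.4}
$$
The Hecke relation gives
$$
W^+-W^-=\kappa\sum_{k=1}^n(\sigma_n\cdots\sigma_{k+1})(\sigma_{k-1}^{-1}\cdots\sigma_1^{-1}).
$$
The two brackets commute. The first acts on the last $n$ copies of $V$ and is absorbed by $\Psi^{(n)}$. The second acts on the first $n$ copies and is absorbed by $\Phi^{(n)}$. Thus $W^+-W^-$ may be replaced in (3.4) by the scalar $\omega^n-\omega^{-n}$.

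The maps $A^\pm$ and $C^\pm$ now act in disjoint positions. By (2.7), $\Phi^{(n)}A^-=x\Phi^{(n)}A^+$ and $C^-\Psi^{(n)}=xC^+\Psi^{(n)}$. Hence (3.4) vanishes.

(c) By (b) with $n=1$, $B_m(x)$ commutes with the $F_p$ on $M\otimes M$. It is therefore enough to consider vectors $v\otimes f$. At $x=0$, (2.8) gives $\varphi_i=\psi_i=\delta_{im}v$, so $\Theta(0)(v\otimes f)=v\otimes\Psi_m(0)f$.

The space $\sum_{l\ge m}e_l\otimes M$ is $L^+$-invariant, and its quotient by the terms with $l>m$ is $\mathbb C_D\otimes M$. Thus $\Psi_m(0)$ is the $L^+$-map $M\otimes\mathbb C_D\to\mathbb C_D\otimes M$ that fixes $v$. By (2.4) it equals $K$. ∎

Define
$$
G_m(x)=\prod_{k\ge1}B_m(q^{2k}x)^{-1}\quad(s_m=+1),\qquad G_m(x)=\prod_{k\ge0}B_m(q^{2k}x)\quad(s_m=-1). \tag{3.5}
$$
On each weight space the factors are commuting matrices of the form $1+O(q^{2k})$. So $G_m$ is meromorphic in $x$, and
$$
G_m(0)=1,\qquad G_m(x)=B_m(x)G_m(x/t). \tag{3.6}
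$$

### 3.2 Factorizing operators

Put
$$
\boxed{\ \mathbb R^{(m)}=G_m(a_m)\,G_m(b_m)^{-1}.\ } \tag{3.7}
$$
We claim that this is an intertwiner for arbitrary $a_m,b_m$. Fix the other parameters. Each matrix element of the difference of the two sides of (3.1) is meromorphic in $(a_m,b_m)$ and holomorphic near $(0,0)$. By (3.6) and Lemma 3(b), it vanishes on every line $b_m=t^{-n}a_m$, $n\geq1$. Each homogeneous part of its Taylor series then vanishes on infinitely many lines, so it is zero. This proves the claim.

For uniqueness we adapt Lemma 3 of [1].

**Lemma 4.** *For generic parameters, the coefficients of $\mathbb L(z)$ generate a product of Verma modules from $v\otimes\dots\otimes v$.*

*Proof.* Write the product as $X\otimes M(b)$ and assume the statement for $X$. Replace $b$ by $\lambda b$. As $\lambda\to\infty$, $\lambda^{-1}\mathbb L(z)$ tends to $L^-\mathbb L_X(z)$. On $X\otimes v$ the entries of this limit are nonzero multiples of the entries of $\mathbb L_X(z)$, so they generate $X\otimes v$.

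The leading coefficient of $\mathbb L(z)$ is independent of $\lambda$. It contains the $F_p$, which generate $X\otimes M$ from $X\otimes v$. Spanning a given weight space is a Zariski open condition, and we have shown that it holds for large $\lambda$. ∎

An intertwiner fixing $v\otimes\dots\otimes v$ is therefore unique. On each weight space it is the unique solution of a linear system with polynomial coefficients, so it is rational in the parameters.

Now apply $\mathbb R^{(1)},\dots,\mathbb R^{(N)}$ to $M(a)\otimes M(b)$ in this order. At step $m$, the first module still carries $a_{m+1},\dots,a_N$, and the second already carries $a_1,\dots,a_{m-1}$. So the function $G_m$ needed at that step depends on $a$ alone; call it $G_m(x|a)$. We have proved the following.

**Theorem 1.** *Let the rank and the parities be arbitrary, and the parameters generic.*

*(a) The operator (3.7) is the unique intertwiner that exchanges $a_m$ with $b_m$ and fixes $v\otimes v$. Its matrix elements are rational in $a$ and $b$.*

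*(b) The normalized R-operator $\check{\mathcal R}(a,b):M(a)\otimes M(b)\to M(b)\otimes M(a)$ is*
$$
\check{\mathcal R}(a,b)=G_N(a_N|a)\,G_N(b_N|a)^{-1}\cdots G_1(a_1|a)\,G_1(b_1|a)^{-1}. \tag{3.8}
$$

*(c) Two products of factorizing operators on $M^{\otimes r}$ are equal whenever they induce the same permutation of the parameters. In particular,*
$$
\check{\mathcal R}_1(b,c)\check{\mathcal R}_2(a,c)\check{\mathcal R}_1(a,b)=\check{\mathcal R}_2(a,b)\check{\mathcal R}_1(a,c)\check{\mathcal R}_2(b,c).
$$

*Example.* Let $N=2$, $m=1$, $f=F_1v\otimes v$ and $g=v\otimes F_1v$. From (2.6) and (2.8),
$$
B_1(x)f=\frac{a_2-t_1x}{a_2-x}f,\qquad G_1(x)f=\Big(1-\frac{t_1x}{a_2}\Big)f,\qquad \mathbb R^{(1)}f=\frac{a_2-t_1a_1}{a_2-t_1b_1}f .
$$
Directly, (3.1) requires $\mathbb R^{(1)}$ to fix $f+g$ and to send $t_1b_1f+a_2g$ to $t_1a_1f+a_2g$. This gives the same eigenvalue.

### 3.3 Rational limit

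Put $x=q^{2u}$, $a_i=q^{2u_i}$, $b_i=q^{2v_i}$ and $s=s_m$, and let $q\to1$. Use a PBW basis built from the $\kappa^{-1}L^+_{ji}$, $j<i$. Then $\kappa^{-1}L(x)$ tends to the rational Lax operator.

By (2.6) and (2.8), $B_m(x)$ has a limit $B^0(u)$. The limits of $\varphi_i$ and $\psi_i$, $i\ne m$, vanish at $u=\infty$, so the proof of Lemma 3(c) gives $B^0(\infty)=1$.

Lemma 4 for two factors also holds in the limit, by the argument of [1]. A large common shift of the $v_i$ isolates the generators of the first factor, and the total generators are always available. So the linear system for $\mathbb R^{(m)}$ stays nondegenerate, and $\mathbb R^{(m)}$ has a rational limit $\mathbb R^0(u_m,v_m)$. By (3.6),
$$
\mathbb R^0(u,u')=B^0(u)B^0(u')^{-1}\,\mathbb R^0(u-s,u'-s).
$$
For $\lambda=s,2s,\dots$, Lemma 3(b) shows that $\mathbb R^0(u,u-\lambda)\to1$ as $u\to\infty$. By rationality the same holds for generic $\lambda$. Therefore
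$$
\mathbb R^0(u_m,v_m)=\prod_{k\ge0}B^0(u_m-sk)\,B^0(v_m-sk)^{-1}. \tag{3.9}
$$
This factorizes the rational $gl(N_0|N_1)$ R-operator. For $N_1=0$, uniqueness identifies (3.9) with the operators of [1], up to normalization and conventions.

## 4. Transfer matrices and Baxter Q-operators

### 4.1 Definitions

Take a chain of $\ell$ sites, each carrying $M(a)$ with $a$ generic. The monodromy $\check{\mathcal R}_\ell(b,a)\cdots\check{\mathcal R}_1(b,a)$ maps $M(b)\otimes M(a)^{\otimes\ell}$ to $M(a)^{\otimes\ell}\otimes M(b)$. With $\tau^H=\prod_p\tau_p^{H_p}$ acting on $M(b)$, put
$$
\mathsf T(b)=\operatorname{tr}_{M(b)}\big[\tau^H\,\check{\mathcal R}_\ell(b,a)\cdots\check{\mathcal R}_1(b,a)\big]. \tag{4.1}
$$
For now this is a formal power series in $\tau_1,\dots,\tau_{N-1}$. A supertrace would only change the signs of some $\tau_p$.

Since $\check{\mathcal R}(b,a)=\check{\mathcal R}(a,b)^{-1}$, formula (3.8) shows that $\mathsf T(b)$ is regular whenever each $b_m$ is either generic or equal to $a_m$. Following [1], define
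$$
\mathcal Q_m(x)=\mathsf T(a_1,\dots,a_{m-1},x,a_{m+1},\dots,a_N),\qquad U=\mathsf T(a).
$$
The operator $\mathcal Q_m$ is built from $\mathbb R^{(m)}$ alone. As $\check{\mathcal R}(a,a)=1$, the operator $U$ is the twisted shift
$$
f_1\otimes\dots\otimes f_\ell\mapsto\tau^Hf_\ell\otimes f_1\otimes\dots\otimes f_{\ell-1}.
$$

### 4.2 Factorization and continuation in the twist

**Theorem 2.** *Let $a$, $b$ and $x$ be generic.*

*(a) The operators $\mathsf T(b)$, $\mathcal Q_m(x)$ and $U$ commute, and*
$$
\mathsf T(b)=U^{1-N}\mathcal Q_1(b_1)\cdots\mathcal Q_N(b_N). \tag{4.2}
$$

*(b) Every matrix element of $\mathcal Q_m(x)$ and of $\mathsf T(b)$ converges absolutely near $\tau=0$ and extends meromorphically to $\tau\in\mathbb C^{N-1}$. The poles of $\mathcal Q_m$ lie on the hypersurfaces*
$$
\tau_j\cdots\tau_{m-1}\in\pm q^{\mathbb Z}\,(a_j/a_m)^{\ell(1-s_m)/2},\qquad j<m,\quad s_j=s_m .
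$$

*(c) Put $h_p=k_1+\dots+k_p$, $(y;t)_h=\prod_{i=0}^{h-1}(1-yt^i)$ and*
$$
\varrho_k=\prod_{p=1}^{m-1}\frac{(a_{p+1}/x;\,t_m)_{h_p}}{(t_pa_p/x;\,t_m)_{h_p}} . \tag{4.3}
$$
*The eigenvalue of $\mathcal Q_m(x)$ on $v^{\otimes\ell}$ is $\sum_k\varrho_k^{\,\ell}\prod_{p<m}\tau_p^{h_p}$. The sum runs over $k_1,\dots,k_{m-1}\ge0$, with $k_j\le1$ whenever $s_j\ne s_m$.*

*Proof.* The product $\mathsf T(b)\mathsf T(c)$ is the twisted trace, over $M(b)\otimes M(c)$, of the product of two monodromies. By Theorem 1(c), $\mathbb R^{(m)}$ conjugates this product into the one with $b_m$ and $c_m$ exchanged. It is invertible on each finite-dimensional weight space. So $\mathsf T(b)\mathsf T(c)$ is invariant under every exchange $b_m\leftrightarrow c_m$.

Coefficient by coefficient this is an identity of rational functions, and it persists wherever both sides are regular. Exchanging all the parameters gives commutativity. In $\mathsf T(b)\mathsf T(a)^{N-1}$, moving each $b_m$ to a separate factor gives (4.2).

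Statements (b) and (c) for $\mathcal Q_m$ are proved in the Appendices. By (4.2), a matrix element of $\mathsf T(b)$ becomes a polynomial in $\tau$ and in matrix elements of the $\mathcal Q_m$ after multiplication by a monomial in $\tau$. This gives (b) for $\mathsf T(b)$. ∎

## 5. Summary

Both factorization theorems of [1] extend to trigonometric chains of type $gl(N_0|N_1)$, for any rank and any ordering of the parities. The factorizing operators are the ratios (3.7), computed from the two recursions (2.8). In (3.8) each parameter of the second module appears in exactly one factor. The Baxter operators continue meromorphically to all values of the twist.

The results assume generic weights, and Theorem 2 concerns homogeneous chains. The radius of convergence in Theorem 2(b) may depend on the weight sector. Roots of unity and the elliptic case are not treated.

## Appendix A. Vacuum matrix elements

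Let $x=t^na_m$. Write $\Phi_w$ and $\Psi_w$ for the components of $\Phi^{(n)}$ and $\Psi^{(n)}$, where $w$ is a word of length $n$ in the letters $1,\dots,N$. By (2.10) and the symmetry of $\sigma$, they are linear functions of the monomial $y_w$ in the algebra with relations
$$
y_jy_i=\omega\,y_iy_j\quad(i<j),\qquad y_i^2=0\quad(s_i\ne s_m).
$$
Call $k\in\mathbb Z_{\ge0}^N$ *admissible* if $k_i\le1$ whenever $s_i\ne s_m$. Let $\Phi_k,\Psi_k$ belong to the increasing word of content $k$, and set them to zero if $k$ is not admissible.

Put $[j]=(t^j-1)/(t-1)$ and $[n;k]=[n]!/\prod_i[k_i]!$. Counting words by their inversions turns (3.3) into
$$
G_m(x|a)\,G_m(a_m|a)^{-1}=K^{-n}\sum_{|k|=n}[n;k]\;\Phi_k\otimes\Psi_k . \tag{A.1}
$$
Let $P_k=v^*\Phi_k\Psi_kv$. By weight, it vanishes unless $k_j=0$ for all $j>m$.

**Lemma 5.** *For such admissible $k$, one has $\ \omega^{-nh_{m-1}}[n;k]\,P_k=\varrho_k$.*

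*Proof.* Both sides equal $1$ at $k=n\varepsilon_m$. Now let $k$ be admissible of size $n-1$, with $k_j=0$ for $j>m$, and let $w$ be its increasing word. We compare $k+\varepsilon_j$ with $k+\varepsilon_m$. Put
$$
\theta_j=\omega_j\omega^{k_j},\qquad \pi_j=v^*\Phi_{jw}\Psi_{wj}v=\omega^{n-1-k_j}P_{k+\varepsilon_j}.
$$

By the braid relation, $W^+$ descends to the algebra of the $y_i$. The $e_j$-component of $W^+(e_l\otimes y_jy_w)$ is
$$
0\quad(l<j),\qquad\theta_j\,y_jy_w\quad(l=j),\qquad(\theta_j-\theta_j^{-1})\,y_ly_w\quad(l>j). \tag{A.2}
$$
To see this, write $y_jy_w$ in increasing order and move $e_l$ through it using (2.1). The moving index can change at most once, and it must do so at one of the $k_j+1$ letters $j$. For $l>j$, reordering the result gives the coefficient
$$
\kappa\,\omega^{-k_j}\sum_{r=0}^{k_j}(\omega_j\omega)^r=\theta_j-\theta_j^{-1}.
$$
Transposition, followed by reversal of the tensor factors, turns $W^-$ into $W^+$ with $q$ replaced by $q^{-1}$. So the transpose of $W^-$ obeys (A.2) with $\theta_j^{-1}$ in place of $\theta_j$, and with the extra letter on the right of $w$.

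The two computations in the proof of Lemma 1 can therefore be repeated for $\Phi^{(n)}$ and $\Psi^{(n)}$, with $\theta_j$ in place of $\omega_j$. Put
$$
S_j=\sum_{l\ge j}\sum_iv^*\Phi_{lw}L^+_{li}\Psi_{wi}v,\qquad\text{so that }S_{m+1}=0 .
$$
Apply the first equation (2.5) to $e_i\otimes\Psi_{wi}v\otimes y_jy_w$, pair with $v^*\otimes e_j^*$, and sum over $i$. This gives
$$
\theta_jS_j-\theta_j^{-1}S_{j+1}=d_j^{\,n}\pi_j . \tag{A.3}
$$
The second computation, together with $c_j\prod_{i<j}\theta_i^2=t^{h_{j-1}}$, gives
$$
\sum_lL^-_{jl}\Psi_{wl}v=\theta_j\,t^{h_{j-1}}d_j^{\,n}a_j\,\Psi_{wj}v .
$$
By (2.7) the left side equals $x\sum_lL^+_{jl}\Psi_{wl}v$. Applying $v^*\Phi_{jw}$ yields
$$
\theta_j\,t^{h_{j-1}}d_j^{\,n}a_j\,\pi_j=x(S_j-S_{j+1}). \tag{A.4}
$$
From (A.3) and (A.4) we get $S_m=\omega^n\pi_m/\theta_m$ and, for $j<m$,
$$
S_j=\frac{x-t^{h_{j-1}}a_j}{x-t_jt^{h_j}a_j}\,S_{j+1},\qquad\pi_j=\frac{(\theta_j-\theta_j^{-1})\,x}{x-t_jt^{h_j}a_j}\,S_{j+1}.
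$$
If $k+\varepsilon_j$ is admissible, then $\theta_j-\theta_j^{-1}=\kappa\omega^{-k_j}[k_j+1]$. Also $x(1-\theta_m^{-2})=x-t^{h_{m-1}}a_m$. Hence
$$
[n;k+\varepsilon_j]\,P_{k+\varepsilon_j}=\omega^n\prod_{p=j}^{m-1}\frac{x-t^{h_p}a_{p+1}}{x-t_pt^{h_p}a_p}\;[n;k+\varepsilon_m]\,P_{k+\varepsilon_m}.
$$
The quantity $\omega^{nh_{m-1}}\varrho_k$ satisfies the same recursion. ∎

## Appendix B. Proof of Theorem 2(b) and (c)

**Step 1: the trace at $x=t^na_m$.** Take weight vectors $\eta_1,\dots,\eta_\ell$ and weight covectors $\xi_1,\dots,\xi_\ell$. By (A.1), the corresponding matrix element of $\mathcal Q_m(x)$ is a sum over contents $k^1,\dots,k^\ell$ of the products
$$
\prod_{\nu=1}^\ell[n;k^\nu]\;\xi_\nu\Phi_{k^\nu}\Psi_{k^{\nu-1}}\eta_{\nu-1}\qquad(\nu\bmod\ell), \tag{B.1}
$$
multiplied by the eigenvalues of $\tau^H$ and of the $\ell$ operators $K^{-n}$.

Conservation of weight fixes the differences $k^\nu-k^{\nu-1}$, so there is a single summation variable $k=k^\ell$. The vector $\Psi_k\eta_\ell$ has weight $\mathrm{wt}\,\eta_\ell+\sum_ik_i(\varepsilon_m-\varepsilon_i)$. Therefore the $k_j$ with $j>m$ are bounded, and we fix them. Then $\tau^H$ contributes $\prod_{p<m}\tau_p^{h_p}$ times a fixed monomial, and each $K^{-n}$ contributes $\omega^{-n(h_{m-1}+\mathrm{const})}$.

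**Step 2: reduction to vacuum elements.** Equation (2.5) lets us commute $F_p$ and $E_p$ through $\Phi_k$ and $\Psi_k$. For example,
$$
d_{p+1}^{\,n}F_p\Phi_k=\omega_p^{k_p}\Phi_kF_p+\kappa[k_p]\,\Phi_{k-\varepsilon_p+\varepsilon_{p+1}}L^+_{p+1,p+1}.
$$
In all four rules the two unshifted terms have monomial coefficients. The remaining term has its content shifted by a simple root, and its coefficient is a monomial times a number $[k_i]$ and a diagonal generator. This follows as in (A.2).

Consider $\xi\Phi_k\Psi_{k'}\eta$. If $\eta=F_p\eta'$, move $F_p$ to the left. If $\eta=v$ and $\xi=\xi'E_p$, move $E_p$ to the right. Each step lowers the combined depth $\sum_pH_p$ of $\xi$ and $\eta$. By Section 2.2, the process expresses this matrix element as a finite combination of the $P_{k+\delta}$, with shifts $\delta$ bounded independently of $k$ and $n$.

Choose a constant $k_*$ larger than all the shifts. Split the sum into finitely many regions, in which each $k_j$ with $j<m$ is either fixed or *free*, meaning that it runs over $k_j\ge k_*$. Only indices with $s_j=s_m$ can be free.

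By Lemma 5, on each region and for $k_m$ large, the summand is a fixed monomial in $\tau$ times a finite sum of terms
$$
C(\omega^{k_j},\omega^n)\ \prod_{p<m}\tau_p^{h_p}\ \prod_{\nu=1}^\ell\varrho_{k+\delta_\nu}. \tag{B.2}
$$
Here $C$ is a Laurent polynomial divided by factors that come from ratios of multinomial coefficients. These factors have the form $t^{k_j+c}-1$ with $j$ free, or $(x/a_m)t^{c-h_{m-1}}-1$, with bounded integers $c$.

**Step 3: generic $x$.** Only finitely many $(k_j)_{j\neq m}$ contribute to a given monomial in $\tau$. Its coefficient in $\mathcal Q_m(x)$ is rational in $x$, by Theorem 1. The expression supplied by (B.2) is rational in $\omega^n=(x/a_m)^{1/2}$. The two agree for all large $n$, so they agree identically.

When all $\xi_\nu=v^*$ and all $\eta_\nu=v$, no reduction is needed, and (B.1) with Lemma 5 gives statement (c).

**Step 4: summation.** Let $w$ be whichever of $\omega^{\pm1}$ has modulus less than $1$. If $s_m=-1$, first rewrite each factor of (4.3) as
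$$
\Big(\frac{a_{p+1}}{t_pa_p}\Big)^{h_p}\frac{(x/a_{p+1};\,w^2)_{h_p}}{(x/(t_pa_p);\,w^2)_{h_p}} .
$$
In both cases use $(y;w^2)_h=(y;w^2)_\infty/(yw^{2h};w^2)_\infty$.

Every non-polynomial factor of (B.2) is now a function of one variable, meromorphic at $0$, evaluated at some $w^{2k_j}$ or $w^{2h_p}$. These functions come from a finite list that does not depend on $k_*$. On a given region, each argument is either constant or at most $|w|^{2k_*}$ in modulus.

For $k_*$ large enough, each term (B.2) therefore has the form $\prod_j\zeta_j^{k_j}\,f(w^{k})$, where $j$ runs over the free indices and
$$
\zeta_j=\tau_j\cdots\tau_{m-1}\,(a_m/a_j)^{\ell(1-s_m)/2}.
$$
The function $f(z)=\sum_\alpha f_\alpha z^\alpha$ is a Laurent monomial times a function holomorphic near the closed polydisc $|z_j|\le|w|^{k_*}$. In particular, the exponents $\alpha_j$ are bounded below.

The sum over the free indices thus converges absolutely for small $\zeta$, and it equals
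$$
\sum_\alpha f_\alpha\prod_j\frac{(\zeta_jw^{\alpha_j})^{k_*}}{1-\zeta_jw^{\alpha_j}} .
$$
Since $\sum_\alpha|f_\alpha|\prod_j|w|^{k_*\alpha_j}<\infty$, this series converges locally uniformly for all $\zeta$ away from the hypersurfaces $\zeta_j\in w^{\mathbb Z}$. This proves (b). ∎

## References

1. S. É. Derkachov, A. N. Manashov, *Factorization of R-matrix and Baxter Q-operators for generic sl(N) spin chains*, arXiv:0809.2050.
2. S. É. Derkachov, *Factorization of the R-matrix I, II*, arXiv:math/0503396, math/0503410.
3. S. É. Derkachov, A. N. Manashov, *Noncompact sl(N) spin chains: BGG-resolution, Q-operators and alternating sum representation for finite dimensional transfer matrices*, arXiv:1008.4734.
4. A. V. Belitsky, S. É. Derkachov, G. P. Korchemsky, A. N. Manashov, *Baxter Q-operator for graded SL(2|1) spin chain*, arXiv:hep-th/0610332.
5. S. Derkachov, D. Karakhanyan, R. Kirschner, *Yang–Baxter R operators and parameter permutations*, arXiv:hep-th/0703076.
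6. P. Valinevich, S. Derkachov, D. Karakhanyan, R. Kirschner, *Factorization of the R-matrix for the quantum algebra $U_q(sl_3)$*, J. Math. Sci. 151 (2008).
7. S. Derkachov, D. Karakhanyan, R. Kirschner, P. Valinevich, *Iterative construction of $U_q(sl(n+1))$ representations and Lax matrix factorisation*, arXiv:0805.4724.
8. G. Bosnjak, V. V. Mangazeev, *Construction of R-matrices for symmetric tensor representations related to $U_q(\widehat{sl}_n)$*, arXiv:1607.07968.
9. F. Casini, R. Frassek, C. Giardinà, *The boundary-driven multispecies harmonic process*, arXiv:2607.26262.
10. V. V. Bazhanov, R. Frassek, T. Łukowski, C. Meneghelli, M. Staudacher, *Baxter Q-operators and representations of Yangians*, Nucl. Phys. B 850 (2011).
11. E. Frenkel, D. Hernandez, *Baxter's relations and spectra of quantum integrable models*, arXiv:1308.3444.
12. G. Felder, H. Zhang, *Baxter operators and asymptotic representations*, arXiv:1611.00628; H. Zhang, *Length-two representations of quantum affine superalgebras and Baxter operators*, arXiv:1612.09476.
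13. A. V. Razumov, *Quantum groups and functional relations for arbitrary rank*, Nucl. Phys. B 971 (2021).
14. R. Frassek, C. Marboe, D. Meidinger, *Evaluation of the operatorial Q-system for non-compact super spin chains*, arXiv:1706.02320.
15. N. Yu. Reshetikhin, L. A. Takhtajan, L. D. Faddeev, Leningrad Math. J. 1 (1990) 193; S. M. Khoroshkin, V. N. Tolstoy, Commun. Math. Phys. 141 (1991) 599; H. Yamane, Publ. RIMS 30 (1994) 15.
16. P. Etingof, O. Schiffmann, *Lectures on the dynamical Yang–Baxter equations*, arXiv:math/9908064.
17. D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche, *Universal solutions of quantum dynamical Yang–Baxter equations*, Lett. Math. Phys. 44 (1998) 201.
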